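\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\f{\mathfrak f}\def\p{\mathfrak p}
\def\n{\mathfrak u}\def\lv{\mathfrak l}\def\m{\mathfrak m}\def\sll{\mathfrak{sl}}
\def\e{\varepsilon}\def\D{{\cal D}}\def\M{{\cal M}}
\def\bc{{\bf C}}\def\bz{{\bf Z}}\def\bq{{\bf Q}}
\def\ad{{\rm ad}\,}\def\Ad{{\rm Ad}}
\def\al{\alpha}\def\om{\omega}\def\Ga{\Gamma}
\def\noi{\medskip\noindent}
\def\fin{\par\rightline{\#}}
\begin{document}

\begin{titlepage}
\vspace*{3cm}
\begin{center}
{\large\bf Boundary solutions of the classical Yang-Baxter equation\\
as limits of Lagrangian complements}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{abstract}
\noindent
We prove the boundary conjecture of Gerstenhaber and Giaquinto: for all coprime $i$ and $n$, the triangular $r$-matrices carried by the $i$-th maximal parabolic subalgebra of $\sll_n$ lie in the projective closure of the orbit of the generalized Cremmer-Gervais $r$-matrix. The proof follows a Lagrangian complement through a contraction of the Drinfeld double. We then consider, on any complex simple Lie algebra, the triangular $r$-matrices whose carrier contains a semisimple element with pairwise distinct root values. For each of them we determine all Belavin-Drinfeld families of which it is a limit. In particular, every parabolic or seaweed carrier gives a whole irreducible component of the boundary. Finally, on every simple Lie algebra other than $\sll_n$, $n\le 6$, we exhibit solutions with a Frobenius carrier that are not limits of Belavin-Drinfeld solutions.
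\end{abstract}
\end{titlepage}

\section{Introduction}

This paper is concerned with those skew-symmetric solutions of the classical Yang-Baxter equation which are limits of solutions of the modified equation. On a complex simple Lie algebra, Belavin and Drinfeld \cite{BD} arranged the solutions of the modified equation in finitely many families. The solutions of the unmodified equation, called triangular, admit no such list. Each is given by a subalgebra, its {\it carrier}, together with a non-degenerate $2$-cocycle. Gerstenhaber and Giaquinto \cite{GG} gave the name {\it boundary solutions} to the triangular solutions lying in the closure of the Belavin-Drinfeld families, and began their classification. They conjectured that, for $i$ coprime to $n$, the boundary of the orbit of the generalized Cremmer-Gervais solution $r_{i,n}$ contains a solution carried by the $i$-th maximal parabolic subalgebra of $\sll_n$. We shall prove this conjecture. We shall also classify the boundary solutions on a Zariski open set of triangular solutions, for every simple Lie algebra.

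\noi The conjecture was established for $i=1$ in \cite{GG}. Johnson proved it for $i=2$ \cite{J1}, and later for $n\equiv\pm1$ modulo $i$ and for $(i,n)=(5,12)$ \cite{J2}. These proofs rest on explicit computations with $r_{i,n}$. To our knowledge the other cases, the first of which is $(5,13)$, have remained open. Non-boundary solutions in the classical series were also found in \cite{GG}. For $r$-matrices with a spectral parameter, Burban and Henrich \cite{BH} degenerated the elliptic solutions into rational ones attached to the same parabolic subalgebras, by a method different from ours.

\noi Our tool comes from Klim\v{c}\'{\i}k's treatment of the quasitriangular WZW model \cite{Kl}, which builds on the affine Poisson groups of Dazord and Sondaz \cite{DS}. He regards a $q$-dependent Poisson bivector as a $q$-dependent Lagrangian complement to a fixed subalgebra of a double, and passes to the limit $q\to\infty$ root space by root space. The limit is again a Lagrangian complement, but it is not isomorphic to those at finite $q$. We use this idea in both directions. To construct boundary solutions, we start from the limit and move the Lagrangian subalgebra, noting that transversality is an open condition. To obstruct them, we show that any approximating sequence can be made compatible with the root decomposition. One ingredient has to be added: in our problem the double itself must be contracted as the limit is taken.

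\noi The text is organized as follows. Section 2 recalls the dictionary between $r$-matrices and Lagrangian subalgebras. Section 3 contains the general results on limits. In Section 4 we prove the conjecture (Theorem 3) and the classification (Theorem 4), and we deduce from the latter a family of irreducible components of the boundary (Theorem 5) and examples of solutions outside it (Theorem 6).

\section{Lagrangian complements}

The facts collected in this section are known; see \cite{BD,Dr,St,Ka,EL}. Let $\g$ be a complex simple Lie algebra with a non-degenerate invariant form $(.,.)$, and let $G$ be its adjoint group. We fix a Cartan subalgebra $\h$ with torus $T\subset G$, root system $\Phi$, positive roots $\Phi^+$ and simple roots $\Pi$. The root spaces are $\g_\al$, the coroots are $\al^\vee$, and $s^\al$ is the value of $\al$ on $s\in T$. The set of roots of an $\h$-stable subspace $\mathfrak a\subset\g$ is denoted by $\Phi(\mathfrak a)$.

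\noi We view the elements of $\Lambda^2\g$ as skew operators, by setting $(a\wedge b)x=(b,x)a-(a,x)b$, and we consider the equation
$$[Rx,Ry]-R\bigl([Rx,y]+[x,Ry]\bigr)=-c^2[x,y],\qquad x,y\in\g.\eqno(2.1)$$
It is the classical Yang-Baxter equation for $c=0$, and the modified equation for $c\ne0$. Let $\D_c=\g\oplus\e\g$ be the Lie algebra $\g\otimes\bc[\e]/(\e^2-c^2)$, with the invariant form
$$\langle a+\e b,a'+\e b'\rangle=(a,b')+(b,a').\eqno(2.2)$$
Neither the vector space nor the form depends on $c$, so the subalgebras of all the $\D_c$ are points of one Grassmannian. We write $\mathfrak a[\e]=\mathfrak a\oplus\e\mathfrak a$. For $c\neq0$ we identify $\D_c$ with $\g\oplus\g$ by
$$a+\e b\mapsto(a+cb,\,a-cb).\eqno(2.3)$$
Then $\g$ becomes the diagonal, and $G\times G$ acts on $\D_c$.

\noi{\bf Lemma 1} The map $R\mapsto L_R=\{Rx+\e x:\ x\in\g\}$ is a bijection from the skew solutions of (2.1) onto the Lagrangian subalgebras of $\D_c$ complementary to $\g$.
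\fin

\noi For a subalgebra $\f\subset\g$ and a $2$-cocycle $\om$ on $\f$, we put
$$L(\f,\om)=\{a+\e b:\ a\in\f,\ \ (b,a')=\om(a,a')\ \hbox{for all }a'\in\f\}.\eqno(2.4)$$
For $\xi\in\g$, we denote by $d\xi$ the exact cocycle $d\xi(a,a')=(\xi,[a,a'])$. The subalgebra $\f$ is called Frobenius if some $d\xi$ is non-degenerate on it.

\noi{\bf Lemma 2} The space $L(\f,\om)$ is a Lagrangian subalgebra of $\D_0$, and
$$\exp(\ad\e\xi)\,L(\f,\om)=L(\f,\om+d\xi).\eqno(2.5)$$
It is complementary to $\g$ if and only if $\om$ is non-degenerate. In that case it is the graph of a triangular solution $R(\f,\om)$ with image $\f$, and all triangular solutions are obtained in this way.
\fin

\noi For $S\subset\Pi$, let $\p_S^\pm$ be the standard opposite parabolic subalgebras and $\n_S^\pm$ their nilradicals. Their common Levi factor is $\g_S\oplus\mathfrak z_S$, with $\g_S$ semisimple and $\mathfrak z_S$ central. A {\it triple} $\Ga=(\Ga_1,\Ga_2,\tau)$ consists of two subsets of $\Pi$ and an isometric bijection $\tau:\Ga_1\to\Ga_2$. It defines an isomorphism $\tau:\g_{\Ga_1}\to\g_{\Ga_2}$ of Chevalley generators. The triple is {\it nilpotent} if every root of $\Ga_1$ is sent out of $\Ga_1$ by some power of $\tau$.

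\noi{\bf Definition 1} Let $c\ne0$. A Lagrangian subalgebra of $\D_c=\g\oplus\g$ has {\it type} $\Ga$ if it is conjugate under $G\times G$ to
$$(\n^+_{\Ga_2}\oplus\n^-_{\Ga_1})+\{(\tau x,x):\ x\in\g_{\Ga_1}\}+Z$$
for some Lagrangian subspace $Z\subset\mathfrak z_{\Ga_2}\oplus\mathfrak z_{\Ga_1}$.
\fin

\noi Every Lagrangian subalgebra of $\g\oplus\g$ has exactly one type \cite{Ka,EL}. In this language, the theorem of Belavin and Drinfeld reads as follows.

\noi{\bf Lemma 3} Complements to $\g$ of type $\Ga$ exist in $\D_1$ if and only if $\Ga$ is nilpotent. They are then the graphs of the $G$-conjugates of
$$r=\sum_{\al>0}e_\al\wedge e_{-\al}+2\sum_{\al>0}\sum_{m\ge1}e_\al\wedge\tau^m(e_{-\al})+r_0.\eqno(2.6)$$
Here $(e_\al,e_{-\al})=1$, and $\tau$ is extended by zero to the root vectors outside $\g_{\Ga_1}$. The element $r_0\in\Lambda^2\h$ runs through a coset of $\Lambda^2\h_\Ga$, where
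$$\h_\Ga=\{h\in\h:\ \al(h)=(\tau\al)(h)\ \hbox{for all }\al\in\Ga_1\}.$$
The subalgebra $\h_\Ga$ fixes $r$ and has dimension $k=|\Pi|-|\Ga_1|\ge1$.
\fin

\noi{\bf Definition 2} Let $\M_\Ga$ be the set of pairs $(R,c)$ with $c\neq0$, such that $R$ solves (2.1) and $L_R\subset\D_c$ has type $\Ga$. Let $\partial_\Ga$ be the set of those $R$ for which $(R,0)$ lies in the closure of $\M_\Ga$. The {\it boundary} $\partial$ is the union of the $\partial_\Ga$, and its elements are the {\it boundary solutions}.
\fin

\noi The set $\M_\Ga$ consists of the pairs $(c\,\Ad_gr,c)$ with $r$ as in (2.6). It is constructible, so its Zariski and Euclidean closures agree. After projectivization, $\partial$ is the boundary studied in \cite{GG}. For nilpotent $\Ga$, Lemma 3 shows that $\M_\Ga$ is irreducible, of dimension at most $1+(\dim\g-k)+k(k-1)/2$. Hence
$$\dim\partial_\Ga\le d_k:=\dim\g+\tfrac12k(k-3).\eqno(2.7)$$
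Note that $d_k$ is non-decreasing for $k\ge1$.

\section{Limits of Lagrangian complements}

Our first observation is that the cocycle matters only through its cohomology class. The representative which we choose is allowed to be degenerate.

\noi{\bf Lemma 4} Let $\eta$ be a $2$-cocycle on $\f$ such that $\om=\eta+d\xi$ is non-degenerate. Then $R(\f,\om)\in\partial_\Ga$ if and only if there are non-zero numbers $c_j\to0$ and Lagrangian subalgebras $K_j\subset\D_{c_j}$ of type $\Ga$ which converge to $L(\f,\eta)$.

\noi{\bf Proof:} The automorphisms $\exp(\pm\ad\e\xi)$ of $\D_c$ depend continuously on $c$. For $c\ne0$ they belong to $G\times G$, so they preserve types. By (2.5), we may therefore replace $L(\f,\eta)$ by $L(\f,\om)$ in the statement. The latter is a complement to $\g$. The complements to $\g$ form an open subset of the Grassmannian, on which $L_R\mapsto R$ is a homeomorphism. The claim now follows from Lemma 1.
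\fin

\noi{\bf Theorem 1} Let $L$ be a Lagrangian subalgebra of $\D_1$, and suppose that $d\xi$ is non-degenerate on $\f=L\cap\g$. Then, for small $c\ne0$, the subalgebra $\exp(\ad c\e\xi)L\subset\D_1$ is the graph of a solution $R'_c$ of the modified equation. All the $R'_c$ are conjugate under $G$, and
$$\lim_{c\to0}cR'_c=R(\f,d\xi).\eqno(3.1)$$

\noi{\bf Proof:} The map $\sigma_c(a+\e b)=a+\e b/c$ is an isomorphism $\D_1\to\D_c$, which rescales the form and sends $L_R$ to $L_{cR}$. The projection $a+\e b\mapsto b$ of $L$ has kernel $\f$. Its image is orthogonal to $\f$, hence it equals $\f^\perp$ by a count of dimensions. Complete a basis of $\f$ to a basis of $L$ by vectors $a_\nu+\e b_\nu$. Then $\sigma_cL$ is spanned by $\f$ and the vectors $ca_\nu+\e b_\nu$, so it tends to $\f\oplus\e\f^\perp=L(\f,0)$. Therefore
$$\sigma_c\exp(\ad c\e\xi)L=\exp(\ad\e\xi)\,\sigma_cL\ \longrightarrow\ L(\f,d\xi),$$
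where the second exponential is taken in $\D_c$. The limit is complementary to $\g$. This gives the existence of $R'_c$ and the formula (3.1).

Now let $L'$ be any complement to $\g$ in the $G\times G$-orbit of $L$. The Lie algebra of its stabilizer contains $L'$, and $\g+L'=\D_1$. Hence the $G$-orbit of $L'$ is open in the $G\times G$-orbit. The latter is irreducible, so it contains at most one open $G$-orbit.
\fin

\noi The next statement writes (3.1) in the form of the limit in \cite{Kl}, that is, as a limit under a one-parameter group of automorphisms of a fixed double.

\noi{\bf Corollary} Suppose in addition that $\f$ is the Lie algebra of an algebraic subgroup of $G$. Then there are a semisimple element $F\in\f$ and a solution $R_1$ of the modified equation such that
$$R(\f,d\xi)=\lim_{q\to\infty}q^{-1}\kappa_qR_1\kappa_q^{-1},\qquad\kappa_q=\exp(\ln q\ \ad F).\eqno(3.2)$$

\noi{\bf Proof:} There is a unique $F\in\f$ with $d\xi(F,a)=(\xi,a)$ for all $a\in\f$. This condition means that $[F,\xi]\equiv-\xi$ modulo $\f^\perp$. The semisimple part of $F$ lies in $\f$ and satisfies the same condition, so $F$ is semisimple. After changing $\xi$ by an element of $\f^\perp$, we may thus assume that $[F,\xi]=-\xi$. Since $\kappa_q$ preserves $\g$ and $L$, we have
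$$\kappa_q\exp(\ad\e\xi)L=\exp(\ad q^{-1}\e\xi)L.$$
The right side is a complement to $\g$ for large $q$. Hence $\exp(\ad\e\xi)L$ is the graph of some $R_1$, and $R'_{1/q}=\kappa_qR_1\kappa_q^{-1}$.
\fin

\noi To obtain necessary conditions, we restrict the class of carriers.

\noi{\bf Definition 3} An element $h_0\in\g$ is {\it separating} if $\ad h_0$ has $|\Phi|$ distinct non-zero eigenvalues. A subspace of $\D_c$ is {\it graded} if it is the sum of its intersections with $\h[\e]$ and with the planes $\g_\al[\e]$.
\fin

\noi Separating elements are regular semisimple, and they form a Zariski open subset of $\g$. The triangular solutions whose carrier contains such an element therefore form a Zariski open subset of the variety of all triangular solutions. It includes every solution whose carrier contains a Cartan subalgebra.

Let $\f$ contain a separating element $h_0$. After a conjugation we may assume that $h_0\in\h$. Since $\f$ is stable under $\ad h_0$, we have
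$$\f=\f_0\oplus\bigoplus_{\al\in\Psi}\g_\al,\qquad\f_0=\f\cap\h.\eqno(3.3)$$
We put $\Psi_0=\Psi\cap(-\Psi)$. The coroots of $\Psi_0$ lie in $\f_0$.

\noi{\bf Lemma 5} Every $2$-cocycle $\om$ on $\f$ has the form $\eta+d\xi$. Here $\eta$ agrees with $\om$ on $\f_0\times\f_0$, and it vanishes whenever one of its arguments is a root vector or a coroot of $\Psi_0$. Moreover,
$$L(\f,\eta)=V\oplus\bigoplus_{\al\in\Psi}\g_\al\oplus\bigoplus_{-\al\notin\Psi}\e\g_\al,\eqno(3.4)$$
where $V=\{a+\e b\in\h[\e]:\ a\in\f_0,\ (b,.)=\om(a,.)\hbox{ on }\f_0\}$.

\noi{\bf Proof:} By Cartan's homotopy formula, the components of $\om$ with non-zero eigenvalue under $\ad h_0$ are exact. As $h_0$ is separating, the remaining component pairs only $\f_0$ with $\f_0$, and $\g_\al$ with $\g_{-\al}$. It is therefore pulled back from the reductive quotient
$$\m=\f\Big/\bigoplus_{\al\in\Psi\setminus\Psi_0}\g_\al.$$
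By Whitehead's lemmas, a $2$-cocycle on $\m$ is the sum of an exact one and of a skew form $\eta$ on $\m/[\m,\m]$. Exact cocycles vanish on $\f_0\times\f_0$, so $\eta=\om$ there. Formula (3.4) is then read off from (2.4).
\fin

\noi{\bf Theorem 2} Let $\f$ and $\eta$ be as in Lemma 5. Suppose that $c_j\to0$, $c_j\neq0$, and that Lagrangian subalgebras $K_j\subset\D_{c_j}$ of type $\Ga$ converge to $L(\f,\eta)$. Then there is such a sequence in which all the $K_j$ are graded.

\noi{\bf Proof:} Choose $x_0=h_0+\e b_0\in V$, and choose $x_j\in K_j$ with $x_j\to x_0$. Let $y$ vary in $\bigoplus_\al\g_\al[\e]$ and $v$ in $\h[\e]$, and consider the map
$$(y,v,c)\mapsto\bigl(\exp(\ad y)\,v,\ c\bigr),$$
with the bracket taken in $\D_c$. Its differential at $(0,x_0,0)$ is
$$(\dot y,\dot v,\dot c)\mapsto([\dot y,x_0]+\dot v,\ \dot c).$$
This differential is invertible, because in $\D_0$ the operator $\ad x_0$ acts on $\g_\al[\e]$ as multiplication by the unit $\al(h_0)+\e\al(b_0)$. By the inverse function theorem, $x_j=\exp(\ad y_j)v_j$ for large $j$, with $y_j\to0$ and $v_j\to x_0$.

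The Lagrangian subalgebras $K'_j=\exp(-\ad y_j)K_j$ have type $\Ga$ and converge to $L(\f,\eta)$. They contain $v_j$, so they are stable under $\ad v_j$. This operator vanishes on $\h[\e]$, and its eigenvalues on $\g_\al[\e]$ tend to $\al(h_0)$. For large $j$, its spectra on the different summands of $\D_{c_j}$ are therefore disjoint, and $K'_j$ is graded.
\fin

\section{Boundary solutions on a simple Lie algebra}

\subsection{The Cremmer-Gervais orbits}

In this subsection $\g=\sll_n$, with the trace form and the usual simple roots $\al_1,\dots,\al_{n-1}$. Let $0<i<n$ be coprime to $n$. The generalized Cremmer-Gervais triple $\Ga^{i,n}$ is given by
$$\Ga_1=\Pi\setminus\{\al_{n-i}\},\qquad\Ga_2=\Pi\setminus\{\al_i\},\qquad\tau(\al_j)=\al_{j+i\ ({\rm mod}\ n)}.\eqno(4.1)$$
It is nilpotent and has $k=1$, so (2.6) defines a single solution $r_{i,n}$. Let $\p_i=\p^+_{\Ga_2}$ be the stabilizer of the span of the first $i$ basis vectors of $\bc^n$, and let $\n_i$ be its nilradical. By a theorem of Elashvili \cite{El} (see also \cite{DK}), $\p_i$ is Frobenius when $i$ and $n$ are coprime. Thus it does carry triangular solutions.

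\noi{\bf Theorem 3} For all coprime $0<i<n$, every triangular solution with carrier $\p_i$ lies in the closure of $\bc^*\cdot\Ad_G\,r_{i,n}$.

\noi{\bf Proof:} Let $R(\p_i,\om)$ be such a solution. The space $\p_i/[\p_i,\p_i]$ is one-dimensional, so Lemma 5 gives $\om=d\xi$. Consider
$$L=\p_i\oplus\e\n_i=\{(x,y)\in\p_i\oplus\p_i:\ x-y\in\n_i\}\subset\D_1.$$
It is a Lagrangian subalgebra, because $\n_i=\p_i^\perp$ is an ideal of $\p_i$. Clearly $L\cap\g=\p_i$.

Let $w\in G$ be given by the permutation $j\mapsto j+i$ (mod $n$) of the basis of $\bc^n$. Then $\Ad_w$ maps $\p^-_{\Ga_1}$ onto $\p_i$ and $\n^-_{\Ga_1}$ onto $\n_i$, and it restricts to $\tau$ on $\g_{\Ga_1}$. Hence $(1,w^{-1})L$ has the form required in Definition 1, so $L$ has type $\Ga^{i,n}$. By Lemma 3, the solutions $R'_c$ of Theorem 1 are conjugate to $r_{i,n}$. It remains to apply (3.1).
\fin

\noi{\bf Remark.} The degeneration is explicit for every Frobenius functional $\xi$. Put $A=\ad\xi$. For small $c$, the vector $y=cR'_cx$ is the unique solution of the linear conditions
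$$\cosh(cA)\,y-c\sinh(cA)\,x\in\p_i,\qquad\cosh(cA)\,x-c^{-1}\sinh(cA)\,y\in\n_i.$$
At $c=0$ they become $y\in\p_i$ and $x-[\xi,y]\in\n_i$, which are the equations defining $R(\p_i,d\xi)$.

\subsection{Graded Lagrangian subalgebras}

We return to an arbitrary simple $\g$. Let $\p_1=\lv\oplus\n_1$ and $\p_2=\lv\oplus\n_2$ be parabolic subalgebras with a common Levi factor $\lv\supset\h$. Let $s\in T$, and let $V\subset\h[\e]$ be a Lagrangian subspace containing the coroots of $\lv$. For $c\ne0$ we set
$$K_c(\p_1,\p_2,s,V)=(\n_1\oplus\n_2)+\sum_{\al\in\Phi(\lv)}\{(x,s^\al x):\ x\in\g_\al\}+V\ \subset\ \D_c.\eqno(4.2)$$
Being orthogonal to the coroots of $\lv$, the space $V$ is the sum of their span and of a Lagrangian subspace of $\mathfrak z[\e]$, where $\mathfrak z$ is the centre of $\lv$. Hence (4.2) is a Lagrangian subalgebra, and it contains the graph of $\Ad_s$ on $[\lv,\lv]$.

To find its type, choose a positive system $\Phi_\lv^+$ of $\lv$, with simple roots $\Pi_\lv$. Let $w_1$ and $w_2$ be the Weyl group elements which map the positive systems $\Phi^+_\lv\cup\Phi(\n_1)$ and $\Phi^+_\lv\cup(-\Phi(\n_2))$, respectively, onto $\Phi^+$. Conjugation by suitable representatives of $(w_1,w_2)$ shows that the type is
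$$\Ga(\p_1,\p_2)=\bigl(w_2\Pi_\lv,\ w_1\Pi_\lv,\ w_1w_2^{-1}\bigr).\eqno(4.3)$$
By (2.3), the intersection of (4.2) with $\g_\al[\e]$ is
$$\begin{array}{ll}
\g_\al[\e]&\hbox{if }\al\in\Phi(\n_1\cap\n_2),\\[2pt]
0&\hbox{if }-\al\in\Phi(\n_1\cap\n_2),\\[2pt]
\bigl(c(1+s^\al)+\e(1-s^\al)\bigr)\g_\al\quad&\hbox{if }\al\in\Phi(\lv),\\[2pt]
(c+\e)\g_\al\ \hbox{ or }\ (c-\e)\g_\al&\hbox{otherwise.}
\end{array}\eqno(4.4)$$
The following lemma is essentially contained in \cite{Ka,Lu}. We include its short proof.

\noi{\bf Lemma 6} For $c\neq0$, every graded Lagrangian subalgebra $K\subset\D_c$ has the form (4.2).

\noi{\bf Proof:} Put $K_\al=K\cap(\g_\al\oplus\g_\al)$ and $V=K\cap\h[\e]$. Then $V$ is Lagrangian in $\h[\e]$, and $K_{-\al}$ is the annihilator of $K_\al$. Let $\Psi_1$ be the set of roots for which $K_\al$ has a non-zero first projection. This set is closed, since $K$ is a subalgebra. Moreover, $-\al\notin\Psi_1$ if and only if $K_\al\supset\g_\al\oplus0$. Hence $\Psi_1\cup(-\Psi_1)=\Phi$. It follows that $\Psi_1=\Phi(\p_1)$ for a parabolic subalgebra $\p_1\supset\h$, and that $K\supset\n_1\oplus0$. The second projection gives $\p_2$ in the same way.

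A root $\al$ belongs to the Levi factor of $\p_1$ exactly when $K_\al$ is a line different from both axes. This condition is symmetric in the two factors, so $\p_1$ and $\p_2$ have the same Levi factor $\lv$. For $\al\in\Phi(\lv)$, write $K_\al=\{(x,\lambda_\al x)\}$. Orthogonality gives $\lambda_{-\al}=\lambda_\al^{-1}$, and the bracket gives $\lambda_{\al+\beta}=\lambda_\al\lambda_\beta$ whenever $\al+\beta$ is a root. Thus $\lambda_\al=s^\al$ for some $s\in T$. Finally, $V$ contains $[K_\al,K_{-\al}]$, which is spanned by $\al^\vee$.
\fin

\subsection{Classification}

\noindent{\bf Definition 4} A {\it presentation} of a set of roots $\Psi$ consists of two parabolic subalgebras $\p_1,\p_2$ with a common Levi factor $\lv\supset\h$, and of an element $s\in T$, such that
$$\Psi=\{\al\in\Phi(\lv):\ s^\al=1\}\ \cup\ \Phi(\n_1\cap\n_2).\eqno(4.5)$$
The first set on the right is then $\Psi_0=\Psi\cap(-\Psi)$. The presentation is {\it minimal} if $\Phi(\lv)=\Phi\cap\bq\Psi_0$.
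\fin

\noi{\bf Theorem 4} Let $R=R(\f,\om)$ be a triangular solution whose carrier contains a separating element of $\h$, and write $\f$ as in (3.3). Then $R\in\partial_\Ga$ if and only if $\Psi$ has a presentation $(\p_1,\p_2,s)$ such that $\Ga(\p_1,\p_2)=\Ga$ and
$$\al^\vee\in\f_0,\qquad\om(\al^\vee,\f_0)=0\qquad\hbox{for all }\al\in\Phi(\lv).\eqno(4.6)$$

\noi{\bf Proof:} Let $\eta$ and $V$ be as in Lemma 5. Condition (4.6) says exactly that $V$ contains the coroots of $\lv$. By (3.4), the intersection of $L(\f,\eta)$ with $\g_\al[\e]$ is
$$\begin{array}{ll}
\g_\al[\e]\quad&\hbox{if }\al\in\Psi\setminus\Psi_0,\\[2pt]
0&\hbox{if }-\al\in\Psi\setminus\Psi_0,\\[2pt]
\g_\al&\hbox{if }\al\in\Psi_0,\\[2pt]
\e\g_\al&\hbox{otherwise.}
\end{array}\eqno(4.7)$$

Suppose first that a presentation satisfying (4.6) is given. Then the subalgebra $K_c(\p_1,\p_2,s,V)$ is defined for all $c\neq0$. As $c\to0$, the line in the third row of (4.4) tends to $\g_\al$ if $s^\al=1$, and to $\e\g_\al$ if $s^\al\neq1$. The lines in the fourth row tend to $\e\g_\al$. Comparing with (4.7), we find that $K_c\to L(\f,\eta)$. By Lemma 4, $R\in\partial_{\Ga(\p_1,\p_2)}$.

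\noi Conversely, let $R\in\partial_\Ga$. By Lemma 4, Theorem 2 and Lemma 6, the subalgebra $L(\f,\eta)$ is the limit of a sequence
$$K_j=K_{c_j}(\p_1,\p_2,s_j,V_j),\qquad c_j\to0,\qquad\Ga(\p_1,\p_2)=\Ga.$$
Here we have passed to a subsequence in order to make $\p_1$ and $\p_2$ constant, which is possible because only finitely many parabolic subalgebras contain $\h$. All the subspaces involved are graded, so their components converge separately. In particular $V_j\to V$. Every $V_j$ contains the coroots of $\lv$, hence so does $V$, and (4.6) follows. Comparison of the two-dimensional components in (4.4) and (4.7) gives
$$\Psi\setminus\Psi_0=\Phi(\n_1\cap\n_2).$$
The lines $(c_j\pm\e)\g_\al$ tend to $\e\g_\al$, so $\Psi_0\subset\Phi(\lv)$.

It remains to construct $s$. For $\al\in\Phi(\lv)$, put $t_j=(1-s_j^\al)/c_j$. The $\al$-component of $K_j$ is the line $(2-c_jt_j+\e t_j)\g_\al$, and it tends to $\g_\al$ if and only if $t_j\to0$. Therefore, along any subsequence,
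$$\al\in\Psi_0\quad\Longleftrightarrow\quad s_j^\al=1+o(c_j),\qquad\al\in\Phi(\lv).\eqno(4.8)$$
Let $Q$ be the root lattice, so that $T={\rm Hom}(Q,\bc^*)$. Put $\Lambda=Q\cap\bq\Psi_0$, and let $N$ be the index of $\bz\Psi_0$ in $\Lambda$. By (4.8), we have $s_j^{N\chi}=1+o(c_j)$ for every $\chi\in\Lambda$. After passing to a subsequence, we obtain a character $\zeta$ of $\Lambda$, with values in the $N$-th roots of unity, such that
$$s_j^\chi=\zeta(\chi)+o(c_j),\qquad\chi\in\Lambda.$$
By (4.8) again, a root $\al\in\Phi(\lv)\cap\Lambda$ lies in $\Psi_0$ if and only if $\zeta(\al)=1$. The group $Q/\Lambda$ is free, so the extensions of $\zeta$ to $Q$ form a coset of a subtorus of $T$. Every root outside $\Lambda$ is non-constant on this coset. A generic extension $s$ thus satisfies $\{\al\in\Phi(\lv):s^\al=1\}=\Psi_0$, and $(\p_1,\p_2,s)$ is the required presentation.
\fin

\noi If we do not ask which family has $R$ as a limit, the cocycle drops out of the criterion.

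\noi{\bf Corollary} Let $R$ be as in Theorem 4.

\noindent 1) $R$ is a boundary solution if and only if $\Psi$ has a presentation. In that case $\Psi$ has a minimal presentation, and every minimal presentation satisfies (4.6).

\noindent 2) If $\f+\h$ is an intersection of two parabolic subalgebras, then $R$ is a boundary solution. For $\g=\sll_n$ the converse holds as well.

\noindent 3) If $\Psi_0$ is empty, then $R$ is a boundary solution if and only if $\Psi$ is an intersection of two positive systems.

\noi{\bf Proof:} Take any presentation, and let $\lv'\subset\lv$ be the Levi subalgebra with root system $\Phi\cap\bq\Psi_0$. Choose opposite parabolic subalgebras $\lv'\oplus\mathfrak v^\pm$ of $\lv$. Then $\lv'\oplus\mathfrak v^+\oplus\n_1$, $\lv'\oplus\mathfrak v^-\oplus\n_2$ and $s$ form a minimal presentation. For a minimal presentation, the coroots of the Levi factor lie in the span of the coroots of $\Psi_0$, so (4.6) holds by Lemma 5. This proves 1). If $\Psi_0$ is empty, a minimal presentation has $\lv=\h$, which gives 3).

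For 2), let the two parabolic subalgebras be defined by the inequalities $\lambda\ge0$ and $\mu\ge0$ on $\Phi$, where $\lambda$ and $\mu$ are real linear functionals. For small generic $\delta>0$, the functionals $\lambda+\delta\mu$ and $\mu+\delta\lambda$ define parabolic subalgebras with a common Levi factor and with the same intersection. Together with $s=1$, they form a presentation. Conversely, in $\sll_n$ the set $\{\al\in\Phi(\lv):s^\al=1\}$ is always the root system of a Levi subalgebra. A minimal presentation then has $\Phi(\lv)=\Psi_0$, so that $\f+\h=\p_1\cap\p_2$.
\fin

\subsection{Irreducible components of the boundary}

Any two parabolic subalgebras contain a common Cartan subalgebra. The Corollary of Theorem 4 therefore shows that {\it every triangular solution carried by an intersection of two parabolic subalgebras is a boundary solution}. This covers the parabolic subalgebras and the seaweed subalgebras $\p^+_S\cap\p^-_{S'}$ of \cite{DK} in all types, and the cocycle need not be exact. We now show that these solutions fill whole components.

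\noi{\bf Theorem 5} Let $\f\supset\h$ be the carrier of a boundary solution, and let ${\cal R}_\f$ be the set of all triangular solutions whose carrier is conjugate to $\f$. Then the closure of ${\cal R}_\f$ is an irreducible component of $\partial$, of dimension $d_k$, where $k=\dim\f/[\f,\f]$.

If $\f=\p^+_S$ is parabolic, then every element of ${\cal R}_\f$ lies in $\partial_\Ga$ for exactly one triple, namely
$$\Ga=(-w_0S,\ S,\ w_Sw_0).\eqno(4.9)$$
Here $w_0$ and $w_S$ are the longest elements of the Weyl groups of $\g$ and $\g_S$.

\noi{\bf Proof:} By the Corollary of Theorem 4, we have ${\cal R}_\f\subset\partial$. The non-degenerate cocycles form a non-empty open subset of the space $Z^2(\f)$ of all $2$-cocycles, so ${\cal R}_\f$ is irreducible. The exact cocycles form a space of dimension $\dim[\f,\f]=\dim\f-k$. Lemma 5 then gives
$$\dim Z^2(\f)=\dim\f-k+\tfrac12k(k-1).$$
Since $\f$ contains $\h$, it is its own normalizer in $\g$. A solution determines its carrier and its cocycle, and hence
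$$\dim{\cal R}_\f=\dim\g-\dim\f+\dim Z^2(\f)=d_k.$$

Let $Y$ be an irreducible component of $\partial$ containing ${\cal R}_\f$. It lies in some $\partial_{\Ga'}$. By Theorem 4, the triple $\Ga'$ comes from a presentation of $\Phi(\f)$, whose Levi factor contains the roots $\Psi_0$. As $k$ is the corank of $\Psi_0$, the number $k'=|\Pi|-|\Ga_1'|$ satisfies $1\le k'\le k$. Now (2.7) gives $\dim Y\le d_{k'}\le d_k$, so $Y$ is the closure of ${\cal R}_\f$.

Let finally $\f=\p^+_S$, and consider any presentation of $\Psi=\Phi(\f)$. If $\al\in\Phi(\lv)$ were not in $\Psi_0$, then neither $\al$ nor $-\al$ would be in $\Psi$. This is impossible for a parabolic subalgebra. Hence $\Phi(\lv)=\Psi_0$ and $\n_1\cap\n_2=\n^+_S$, which forces $\p_1=\p_2=\p^+_S$. In (4.3) we then have $w_1=1$ and $w_2=w_0w_S$, and we obtain (4.9).
\fin

\noi{\bf Remark.} For $\p_i\subset\sll_n$, the triple (4.9) is (4.1). Thus the solutions of Theorem 3 form a dense subset of a divisor in the closure of the Cremmer-Gervais orbit, and they are limits of no other Belavin-Drinfeld family.

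\subsection{Solutions outside the boundary}

In view of Theorem 3, one might expect every solution with a Frobenius carrier to be a boundary solution. This already fails in rank two.

\noi{\bf Theorem 6} Let $\g$ be a simple Lie algebra not isomorphic to $\sll_n$ with $n\le6$. Then there is a triangular solution on $\g$ which is not a boundary solution, and whose carrier is a direct sum of two-dimensional non-Abelian Lie algebras.

\noi{\bf Proof:} Let $\Psi=\{\beta_1,\dots,\beta_m\}$ be a set of linearly independent roots, no two of which add up to a root. Take a separating element $h_0\in\h$, and a complement $\f_0$ to $\bigcap_a\ker\beta_a$ in $\h$ which contains $h_0$. Let $h_1,\dots,h_m$ be the basis of $\f_0$ dual to the $\beta_a$. The subalgebras $\bc h_a\oplus\g_{\beta_a}$ commute with one another, so
$$R=\sum_{a=1}^m h_a\wedge e_{\beta_a}$$
is a triangular solution, carried by their direct sum. By part 3) of the Corollary of Theorem 4, it suffices to find such a set $\Psi$ which is not an intersection of two positive systems.

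Such an intersection contains every root that is a positive combination of its elements. Outside type $A$, we choose $\Psi$ so that half the sum of its elements is a root not in $\Psi$. In standard coordinates, we take
$$\begin{array}{ll}
\{\epsilon_1+\epsilon_2,\ \epsilon_1-\epsilon_2\}&\hbox{in }B_n\hbox{ and }F_4,\\[2pt]
\{2\epsilon_1,\ 2\epsilon_2\}&\hbox{in }C_n,\\[2pt]
\{\epsilon_1\pm\epsilon_2,\ \epsilon_3\pm\epsilon_4\}&\hbox{in a subsystem }D_4\hbox{ of }D_n\hbox{ or }E_n,\\[2pt]
\{\al,\ 3\al+2\beta\}&\hbox{in }G_2,
\end{array}$$
where in the last row $\al$ is the short simple root and $\beta$ the long one.

In $\sll_n$, $n\ge7$, the positive systems are the linear orders on the indices. Take seven distinct indices $o,a_1,a_2,a_3,b_1,b_2,b_3$, and let $\Psi$ consist of the six roots $\epsilon_o-\epsilon_{a_j}$ and $\epsilon_{b_j}-\epsilon_{a_j}$. Suppose that the relations $o<a_j$ and $b_j<a_j$ were the only ones common to two linear orders $<_1$ and $<_2$. Every other pair would then be ordered oppositely by them. We may assume that $a_1<_1a_2<_1a_3$, and so $a_3<_2a_2<_2a_1$. From $b_2<_1a_2<_1a_3$ we get $a_3<_2b_2$, hence $o<_2b_2$. From $b_2<_2a_2<_2a_1$ we get $a_1<_1b_2$, hence $o<_1b_2$. Thus $o<b_2$ holds in both orders, which is a contradiction.
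\fin

\noi{\bf Remark.} The last example is a well-known partially ordered set of dimension three in the sense of Dushnik and Miller \cite{DM}. More generally, let a carrier in $\sll_n$ be the traceless part of the incidence algebra of a partial order. Then it carries boundary solutions precisely when the order has dimension at most two.

\section{Conclusions and outlook}

Replacing $r$-matrices by Lagrangian complements has allowed us to work with degenerate cocycles, which have no $r$-matrix of their own. This reduces the conjecture of Gerstenhaber and Giaquinto to the fact that $\p_i\oplus\e\p_i^\perp$ is a subalgebra of $\D_c$ for every $c$. On the open set of solutions whose carrier contains a separating element, the same method gives a complete answer. Whether a solution lies on the boundary depends only on the roots of its carrier, and the families of which it is a limit are given by (4.3) and (4.6).

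\noi We have not classified the boundary solutions outside this open set. Theorem 1 needs no separating element, so it still gives a sufficient condition there. For a necessary condition one would need a substitute for Theorem 2 when the carrier has only a small torus, and in particular when it is nilpotent.

\noi It would also be natural to quantize the limit (3.2). For $i=1$, Endelman and Hodges \cite{EH} obtained an explicit quantum $R$-matrix by degenerating the Cremmer-Gervais one. The automorphisms $\kappa_q$ suggest where to look for such a degeneration for general $i$.

\end{document}
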